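\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\sfac}{sf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\act}[2]{\draw[gray] (#1,#2) rectangle ++(1,1);
 \draw[thick] (#1,#2+.5) arc(-90:0:.5) (#1+.5,#2) arc(180:90:.5);}
\newcommand{\neu}[2]{\draw[gray] (#1,#2) rectangle ++(1,1);
 \draw[thick] (#1,#2+.5) arc(90:0:.5) (#1+.5,#2+1) arc(180:270:.5);}

\title[Loop tilings and the $Q$-enumeration of ASMs]{Loop tilings and a bijective $Q$-enumeration of alternating sign matrices}
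\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner introduced a binomial determinant $d_{n,k}(x,q)$ and proved that $d_{n,1}(0,q)$ is the $(q^{-1}+2+q)$-enumeration of alternating sign matrices. He asked for an interpretation of $x$, and for bijective proofs of the resulting identities between alternating sign matrices and plane partitions. We show that, for all $k$ and all $x\geq0$, the determinant gives a weighted enumeration of the loop tilings of an $n\times(n+x)$ rectangle in which no path returns to the side where it started. For $x=0$, orienting these tilings produces the alternating sign matrices. The proof is a sign-free bijection with coloured column strict shifted plane partitions, and rests on a new insertion algorithm for the Temperley--Lieb monoid. In particular we obtain the requested bijection for the $4$-enumeration. Finally we prove that $d_{n,1}(x,q)$ has non-negative integer coefficients as a polynomial in $q^{-1}+2+q$, and we confirm two conjectured properties of the factorisation of $d_{n,k}(x,q)$.
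\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries in $\{-1,0,1\}$ is an \emph{alternating sign matrix} (\emph{ASM}) if the non-zero entries of every row and every column read $1,-1,1,\ldots,-1,1$. These matrices go back to Robbins and Rumsey \cite{RR}. Their number was determined by Zeilberger \cite{Zei}, and by different methods by Kuperberg \cite{Kup} and Fischer \cite{Fis07}. Write $\mu(A)$ for the number of $-1$'s in $A$. The \emph{$Q$-enumeration} is the sum $A_n(Q)=\sum_A Q^{\mu(A)}$ over the ASMs of size $n$. Building on work of Fischer \cite{Fis18}, Aigner \cite{Aig} studied
\[
d_{n,k}(x,q):=\det_{0\leq i,j\leq n-1}\left(\binom{x+i+j}{j}\frac{1-(-q)^{j-i+k}}{1+q}\right)
\]
and proved that $d_{n,1}(0,q)=A_n(Q)$ for $Q=q^{-1}+2+q$.\\

The determinant is also tied to plane partitions. A \emph{column strict shifted plane partition} (\emph{CSSPP}) of class $x$ is a possibly empty array of positive integers $\pi_{i,j}$, where $1\leq i\leq r$, $i\leq j\leq i+\gamma_i$ and $\gamma_1>\cdots>\gamma_r\geq0$, with weakly decreasing rows, strictly decreasing columns and $\pi_{i,i}=x+\gamma_i+1$. We call a part \emph{special} if $\pi_{i,j}\leq x+j-i$. Let $\rho(\pi)$ be the number of rows and $\mu(\pi)$ the number of special parts, and let $\PP_{n,x}$ be the set of CSSPPs of class $x$ whose rows have at most $n$ entries. The elements of $\PP_{n,0}$ encode the cyclically symmetric plane partitions in an $n$-cube. Aigner derived
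\begin{equation}
\label{eq: ASM CSPP}
(1+q)^nA_n(Q)=\sum_{\pi\in\PP_{n,0}}q^{\rho(\pi)}Q^{\mu(\pi)},\qquad Q=q^{-1}+2+q,
\end{equation}
and raised two problems in \cite[Section 5]{Aig}. One is to interpret $x$, for instance by a one parameter generalisation of ASMs. The other is to find a bijection for \eqref{eq: ASM CSPP} when $Q=4$, and probabilistic bijections when $Q=1,2,3$.\\

The $Q$-enumeration has been refined in several ways, among others by Behrend, Di Francesco and Zinn-Justin \cite{BDZ}, by Fischer and Schreier-Aigner \cite{FSA} and by Han and Yang \cite{HY}. These results concern ASMs themselves, that is, the point $(k,x)=(1,0)$. CSSPPs of arbitrary class are equinumerous with alternating sign trapezoids \cite{Fis19}, also with several statistics \cite{Hon}, but these trapezoids generalise alternating sign triangles and not ASMs. Determinants of Izergin type on rectangles are known for six-vertex models with summed boundary conditions \cite{FW,BPS}. All of these results were proved by computation. On the bijective side, Fischer and Konvalinka \cite{FK} related ASMs to descending plane partitions by means of signed sets, and Schlosser \cite{Sch} has announced a local bijection between these two families. We use neither construction.\\

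Our generalisation of ASMs is as follows. Fill each cell of a rectangle with $n$ rows and $n+x$ columns with one of the two tiles in Figure~\ref{fig: tiling}. The \emph{active} tile joins its west to its north edge and its south to its east edge. The \emph{neutral} tile joins north to east and west to south. The arcs form closed loops, and paths that end on the boundary. We call a tiling \emph{proper} if no path has both ends on the same side of the rectangle, and denote the set of proper tilings by $\T_{n,x}$. Let $\ell(T)$ be the number of closed loops of $T$, and $\rho(T)$ the number of paths that join the left side to the top side. We will see that exactly $x$ paths run from top to bottom.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\act{0}{1}\node at (0.5,0.5) {\small active};
\neu{2}{1}\node at (2.5,0.5) {\small neutral};
\act{5}{2}\act{6}{2}\neu{7}{2}
\neu{5}{1}\neu{6}{1}\act{7}{1}
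\neu{5}{0}\neu{6}{0}\act{7}{0}
\node at (11,1.5) {$P=\begin{array}{rr}-1&0\\0\\0\end{array}$};
\node at (14.5,1.5) {$U=\begin{array}{rr}1&1\\2\\3\end{array}$};
\end{tikzpicture}
\caption{The two tiles, a tiling in $\T_{3,0}$ with $\rho=\ell=1$, and its image under the insertion of Theorem~\ref{thm: insertion}.}
\label{fig: tiling}
\end{figure}

Our main result extends Aigner's theorem from $(k,x)=(1,0)$ to the whole range of both parameters.

\begin{thm}
\label{thm: main}
Let $n\geq1$, $x\geq0$ and $k$ be integers. Then
\[
(1+q)^n\,d_{n,k}(x,q)=\sum_{T\in\T_{n,x}}\left(-(-q)^k\right)^{\rho(T)}\left(q^{-1}+q\right)^{\ell(T)}.
\]
\end{thm}

For $(k,x)=(1,0)$ a local bijection turns the right hand side into $(1+q)^nA_n(Q)$, see Lemma~\ref{lem: orientation}. We deduce Theorem~\ref{thm: main} from a statement that involves neither signs nor weights.

\begin{thm}
\label{thm: bijection}
There is an explicit bijection from $\T_{n,x}$ to the set of CSSPPs in $\PP_{n,x}$ whose special parts are coloured with $1$, $2$ or $3$. It preserves $\rho$ and sends the number of closed loops to the number of parts of colour $2$.
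\end{thm}

A \emph{decorated ASM} is an ASM in which each non-zero entry carries a label $+$ or $-$. Its weight is $q^{p-\mu(A)}$, where $p$ is the number of labels $+$. A \emph{decorated CSSPP} is a CSSPP in which each special part carries one of the labels $1,2^+,2^-,3$. These labels have the weights $1,q,q^{-1},1$, and the weight of the decorated CSSPP is their product times $q^{\rho(\pi)}$. The two sides of \eqref{eq: ASM CSPP} are the generating functions of these two sets.

\begin{cor}
\label{cor: ASM}
There is an explicit weight preserving bijection between decorated ASMs of size $n$ and decorated CSSPPs in $\PP_{n,0}$.
\end{cor}

For $q=1$ this is the bijection that Aigner asked for. The same map proves the identities for $Q=1,2,3$, where the weights are roots of unity. It does not induce a bijection between undecorated objects, and we make no claim about that harder problem.

Along the way we expand the generating function of $\T_{n,x}$, with one variable per row, into Schur polynomials (Theorem~\ref{thm: Schur}). We also show that the division by $(1+q)^n$ leaves a polynomial with non-negative coefficients in $Q$ and the $(-q)$-analogue of $k$, up to powers of $-q$ (Theorem~\ref{thm: positivity}).\\

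The paper is organised as follows. In Section~\ref{sec: tilings} we translate tilings into words in the Temperley--Lieb monoid and relate them to ASMs. Section~\ref{sec: insertion} contains the insertion algorithm, and Section~\ref{sec: Schur} identifies the tableaux that come from proper tilings. In Section~\ref{sec: CSSPP} we pass to CSSPPs and prove the three results above. Section~\ref{sec: determinant} treats positivity and the factorisation of $d_{n,k}(x,q)$.

\section{Loop tilings, Temperley--Lieb words and ASMs}
\label{sec: tilings}

Consider a row of top points and a row of bottom points, both labelled by $\Z$. A \emph{diagram} is a non-crossing perfect matching of these points in which all but finitely many top points are joined to the bottom point with the same label. A strand with two top ends is a \emph{cup}, and one with two bottom ends is a \emph{cap}. A diagram has as many cups as caps and is determined by them. We multiply diagrams by placing the first factor on top of the second and replacing each closed loop by an indeterminate $\tau$. The elements $\tau^\ell D$ form the \emph{Temperley--Lieb monoid}. The diagrams $e_c$ with the single cup $\{c,c+1\}$ and the single cap $\{c,c+1\}$ satisfy
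\[
e_c^2=\tau e_c,\qquad e_ce_{c\pm1}e_c=e_c,\qquad e_ce_d=e_de_c\quad\text{for }|c-d|\geq2.
\]
For a finite set $R=\{c_1<\cdots<c_l\}$ put $e_R:=e_{c_1}\cdots e_{c_l}$.

Fix $x\geq0$. For $r\geq0$ let $E_r$ be the diagram with cups $\{1-i,i\}$ and caps $\{x+1-i,x+i\}$ for $1\leq i\leq r$. We will often use that
\begin{equation}
\label{eq: small cups}
\text{a cup $\{c,c+1\}$ of $E_r$ has $c=0$, and a cap $\{c,c+1\}$ of $E_r$ has $c=x$.}
\end{equation}
Cells are indexed as in a matrix. To a tiling $T$ we assign the sets
\[
R_i:=\{j-i:\text{the tile in cell $(i,j)$ is active}\},\qquad 1\leq i\leq n.
\]

\begin{lem}
\label{lem: words}
The map $T\mapsto(R_1,\ldots,R_n)$ is a bijection from the tilings in $\T_{n,x}$ with $\rho(T)=r$ and $\ell(T)=\ell$ to the sequences of finite subsets of $\Z$ with $e_{R_1}\cdots e_{R_n}=\tau^\ell E_r$. Such a tiling has $r$ paths from the right side to the bottom, $n-r$ from the left side to the bottom, $n-r$ from the right side to the top, and $x$ from the top to the bottom.
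\end{lem}

\begin{proof}
Extend all rows infinitely in both directions by neutral tiles. Label the north edge of cell $(i,j)$ by $j-i+1$ and its south edge by $j-i$. A row of neutral tiles is then the identity diagram, and row $i$ of $T$ is $e_{R_i}$. The left side of the rectangle is connected to the top points $1-n,\ldots,0$, and its top side consists of the top points $1,\ldots,n+x$. Its bottom side consists of the bottom points $1-n,\ldots,x$, and its right side is connected to the bottom points $x+1,\ldots,x+n$. All other strands are vertical.

Hence $T$ is proper if and only if every cup joins a point $\leq0$ to a point $\geq1$ and every cap joins a point $\leq x$ to a point $\geq x+1$. This says that the diagram is some $E_r$. The numbers of paths of each kind can be read off from $E_r$, and in particular $r=\rho(T)$.

Any sequence of finite sets defines a tiling of the infinite strip. It remains to see that its active tiles lie in the rectangle if the diagram is $E_r$. Among the active tiles in the leftmost column that has one, let $(i,j)$ be the highest. Both ends of its west--north arc lead to the top through neutral tiles, so $\{j-i,j-i+1\}$ is a cup. By \eqref{eq: small cups} we get $j=i\geq1$. In the same way the lowest active tile of the rightmost column produces a cap, and so satisfies $j=i+x\leq n+x$.
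\end{proof}

The link to ASMs is the correspondence of Baxter, Kelland and Wu \cite{BKW} between loop models and the six-vertex model, applied to domain wall boundary conditions.

\begin{lem}
\label{lem: orientation}
Decorated ASMs of size $n$ are in bijection with tilings $T\in\T_{n,0}$ whose closed loops are oriented. If $\ell_+$ loops run anticlockwise and $\ell_-$ run clockwise, then the weight of the decorated ASM is $q^{\rho(T)+\ell_+-\ell_-}$.
\end{lem}

\begin{proof}
Recall the bijection between ASMs and six-vertex configurations, see \cite{Kup}. We draw the arrows across the edges of the cells. They point inwards on the left and right sides of the square and outwards on its top and bottom. In a cell with entry $0$ the two horizontal arrows are parallel, and so are the two vertical ones. In a cell with entry $\pm1$ both horizontal arrows point in and both vertical arrows point out, or vice versa.

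We now choose tiles whose arcs join an incoming to an outgoing arrow. For an entry $0$ exactly one tile fits, and one of its arcs turns left while the other turns right. For a non-zero entry both tiles fit. On one of them both arcs turn left, and on the other both turn right. We take the first for the label $+$ and the second for the label $-$. The result is an arbitrary oriented tiling in which every path leads from a vertical to a horizontal side. By Lemma~\ref{lem: words} the underlying tilings are exactly those of $\T_{n,0}$.

Count left minus right quarter turns. A path from left to top or from right to bottom contributes $1$, the other paths contribute $-1$, and a closed loop contributes $\pm4$. There are $n+2\mu(A)$ non-zero entries, so with $r=\rho(T)$ we obtain
\[
2p-2\left(n+2\mu(A)-p\right)=2r-2(n-r)+4(\ell_+-\ell_-).
\]
This is $p-\mu(A)=r+\ell_+-\ell_-$.
\end{proof}

\section{An insertion algorithm for the Temperley--Lieb monoid}
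\label{sec: insertion}

The algorithm of this section is modelled on the insertion of Edelman and Greene \cite{EG} for reduced words. It applies to all words, and it preserves both the diagram and the number of loops. The general theory of Fomin and Greene \cite{FG} does not cover this case, because the $e_c$ violate their relation $(u_c+u_{c+1})u_{c+1}u_c=u_{c+1}u_c(u_c+u_{c+1})$.

A \emph{run} of a finite set $R\subset\Z$ is a maximal interval contained in $R$. We insert an integer $c$ into $R$ as follows. If $c$ exceeds all elements of $R$, we \emph{append} it. Otherwise let $d$ be the smallest element of the first run that contains an element $\geq c$. We say that $d$ is \emph{bumped}, and we replace $R$ by
\[
R':=\begin{cases}
(R\setminus\{d\})\cup\{c\} & \text{(I1) if }c<d,\\
(R\setminus\{c+1\})\cup\{d-1\} & \text{(I2) if }d\leq c\text{ and }c+1\in R,\\
R & \text{(I3) if }d\leq c\text{ and }c+1\notin R.
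\end{cases}
\]
After the insertion, $c$ is in all cases the largest element of a run of the new set.

\begin{lem}
\label{lem: row}
\begin{enumerate}[(a)]
\item If $d$ is bumped, then $e_Re_c=e_de_{R'}$.
\item The map $(R,c)\mapsto(d,R')$ is a bijection from the pairs with $c\leq\max R$ to the pairs with $d\geq\min R'$. Its inverse takes for $c$ the largest element of the last run of $R'$ that contains an element $\leq d$. It replaces $c$ by $d$ if $c<d$, replaces $d-1$ by $c+1$ if $c\geq d$ and $d-1\in R'$, and leaves $R'$ unchanged otherwise.
\item Insert first $c$ and then $\tilde c$. If $\tilde c>c$, then $\tilde c$ is appended whenever $c$ is. If $\tilde c\leq c$, then $\tilde c$ is not appended. If the two insertions bump $d$ and $\tilde d$, then $\tilde d>d$ if and only if $\tilde c>c$.
\end{enumerate}
\end{lem}

\begin{proof}
We can write $R=R^-\cup M\cup R^+$ and $R'=R^-\cup M'\cup R^+$, with the three parts in increasing order, where in the three cases
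\[
(M,M')=(\{d\},\{c\}),\qquad([d,c+1],[d-1,c]),\qquad([d,c],[d,c]).
\]
The elements of $R^-$ are at most $d-2$, and those of $R^+$ are greater than $d$ and at least $c+2$.

(a) The factor $e_c$ commutes with $e_{R^+}$, and $e_d$ commutes with $e_{R^-}$. So it suffices to check $e_Me_c=e_de_{M'}$. This is trivial in case (I1). Both sides are $e_{[d,c]}$ in case (I2) and $\tau e_{[d,c]}$ in case (I3).

(b) The decomposition shows that $d\geq\min R'$ and that the stated rule recovers $c$ and $R$. This rule is the insertion itself, conjugated by negating all integers. Hence the composition in the other order is the identity as well.

(c) The first two claims hold because $c$ belongs to the new set, and is its maximum if it was appended. Suppose that both insertions bump. If $\tilde c>c$, then $\tilde d$ lies in a run after the one ending in $c$. So $\tilde d\in R^+$ and $\tilde d>d$. If $\tilde c\leq c$, then $\tilde d$ is at most the smallest element of the run of $c$ in $R'$. So $\tilde d\leq\min M'\leq d$.
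\end{proof}

A \emph{loop tableau} is a filling $P$ of a Young diagram, in English notation, with integers such that
\begin{equation}
\label{eq: tableau}
P_{i,j}<P_{i,j+1},\qquad P_{i,j}\leq P_{i+1,j},\qquad P_{i,j}+2\leq P_{i+1,j+1}
\end{equation}
whenever these entries exist. If its rows are $P_1,\ldots,P_l$, we set $e(P):=e_{P_l}\cdots e_{P_1}$. To insert $c$ into $P$, we insert it into the first row, insert the bumped element into the second row, and continue until an element is appended. By Lemma~\ref{lem: row}(a) the result $P'$ satisfies $e(P')=e(P)e_c$.

\begin{lem}
\label{lem: tableau}
Insertion is a bijection from the pairs $(P,c)$ of a loop tableau and an integer to the pairs of a loop tableau $P'$ and a corner of its shape, namely the new cell.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: row}(b) we only have to show that insertion, and reverse insertion starting from any corner, produce loop tableaux. Both are conditions on two consecutive rows. We write $R=(r_1<r_2<\cdots)$ for the upper and $S=(s_1<s_2<\cdots)$ for the lower row of $P$, and use primes for $P'$.

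\emph{Insertion.} No entry of a row increases. So there is nothing to check unless some $d=r_i$ is bumped from $R$, and then we only need to check the new or changed entries of $S'$. Since $d$ starts a run of $R$, we have $r_{i-1}\leq d-2$. The entries in question have the form $s'_l=d-(m-l)$ with $l\leq m$. Here either $d$ is appended or placed by (I1) in position $m$, or (I2) applies and $s_m=d+1$.

We claim that $m\leq i$. Otherwise we would have $s_i\leq s_{m-1}<d=r_i$ in the first case, and $s_{i+1}\leq s_m<r_i+2$ in the second, both contradicting \eqref{eq: tableau}. Thus $S'$ is not longer than $R$, and
\[
r'_l\leq r_l\leq d-(i-l)\leq s'_l,\qquad r'_{l-1}\leq r_{l-1}\leq d-2-(i-l)\leq s'_l-2.
\]

\emph{Reverse insertion.} Now no entry of a row decreases, and removing a corner does not affect the conditions involving the row below it. Let $d=s'_m$ be the element passed from $S'$ up to $R'$. It ends a run of $S'$, so $s'_{m+1}\geq d+2$ if this entry exists. Since $r'_m\leq d$, the inverse rule applies to $(d,R')$. The changed entries of $R$ have the form $r_l=d+(l-h)$ with $l\geq h$. Here either $r'_h$ is the largest entry of $R'$ that is at most $d$, or $r'_h=d-1$.

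We have $h\geq m$, in the first case because $r'_m\leq d$ and in the second because $r'_{m-1}\leq d-2$. Hence, whenever the entries exist,
\[
s_l\geq s'_l\geq d+(l-m)\geq r_l,\qquad s_{l+1}\geq s'_{l+1}\geq d+2+(l-m)\geq r_l+2.\qedhere
\]
\end{proof}

Given finite sets $R_1,\ldots,R_n$, start with the empty tableau and insert the elements of $R_1$ in increasing order, then those of $R_2$, and so on. Let $P$ be the final tableau. Let $U$ be the filling of its shape that has entry $i$ in the cells created by $R_i$. In Figure~\ref{fig: tiling} the sets are $\{0,1\},\{1\},\{0\}$.

\begin{thm}
\label{thm: insertion}
The map $(R_1,\ldots,R_n)\mapsto(P,U)$ is a bijection onto the pairs of a loop tableau $P$ and a semistandard Young tableau $U$ of the same shape with entries in $\{1,\ldots,n\}$. It satisfies $e_{R_1}\cdots e_{R_n}=e(P)$, and $U$ has $|R_i|$ entries equal to $i$.
\end{thm}

\begin{proof}
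Iterating Lemma~\ref{lem: tableau} gives a bijection between words $c_1\cdots c_N$ and pairs of a loop tableau and a standard Young tableau of the same shape with $N$ cells. By Lemma~\ref{lem: row}(c), applied row by row, we have $c_s\geq c_{s+1}$ if and only if $s+1$ lies in a strictly lower row of the standard tableau than $s$. Call such an $s$ a descent.

A sequence $(R_1,\ldots,R_n)$ is the same as a word together with labels $1\leq i_1\leq\cdots\leq i_N\leq n$ that increase strictly at each descent. By standardisation, a semistandard tableau is the same as a standard tableau together with such labels.
\end{proof}

\section{A Schur function expansion for proper tilings}
\label{sec: Schur}

By Lemma~\ref{lem: words} and Theorem~\ref{thm: insertion}, it remains to find the loop tableaux with diagram $E_r$. The \emph{$i$-th hook} of a tableau consists of the cell $(i,i)$, the cells to its right (the \emph{arm}) and the cells below it (the \emph{leg}).

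\begin{lem}
\label{lem: hooks}
A loop tableau $P$ has diagram $E_r$ if and only if it has exactly $r$ hooks and the following holds for each $1\leq i\leq r$. Starting from $P_{i,i}$, the entries of row $i$ increase in steps of $1$ and end with $x+i-1$, and the entries of column $i$ increase in steps of $0$ or $1$ and end with $i-1$. In this case $e(P)=\tau^\ell E_r$, where $\ell$ is the total number of steps $0$.
\end{lem}

\begin{proof}
Only the empty word has diagram $E_0$. So let $P$ have $l\geq1$ rows, let $m$ be the length of its first row, and let $P^\circ$ be $P$ without its first hook. By \eqref{eq: tableau}, we have $P_{i',j}\geq P_{i,1}+2$ for $i'>i$ and $j\geq2$. Commuting the first column to the front therefore gives
\[
e(P)=\left(e_{P_{l,1}}\cdots e_{P_{1,1}}\right)e(P^\circ)\left(e_{P_{1,2}}\cdots e_{P_{1,m}}\right).
\]

Suppose that the diagram is $E_r$. A word that starts with $e_c$ has the cup $\{c,c+1\}$, so $P_{l,1}=0$ by \eqref{eq: small cups}. If $P_{i,1}\leq P_{i+1,1}-2$ for some $i$, then this negative letter could be commuted to the front, which is impossible. The same argument for the factor $e_{P_1}$ at the end of $e(P)$ shows that the first row is an interval ending with $x$. So the first hook has the stated form.

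Now assume only that the first hook has this form, with $P_{1,1}=-a$ and with $z$ steps $0$. All entries of $P^\circ$ are at least $2-a$, so $e_{-a}$ commutes with $e(P^\circ)$ and
\[
\tau\,e(P)=\tau^{z}\,X\,e(P^\circ)\,Y,\qquad X=e_0e_{-1}\cdots e_{-a},\quad Y=e_{-a}e_{1-a}\cdots e_x.
\]
The diagram $X$ has the cup $\{0,1\}$ and the cap $\{-a,1-a\}$, and it moves the strands $-a,\ldots,-1$ two places to the right. The diagram $Y$ has the cup $\{-a,1-a\}$ and the cap $\{x,x+1\}$, and it moves the strands $2-a,\ldots,x+1$ two places to the left. The diagram of $P^\circ$ is vertical on all points $\leq1-a$. Hence the cap of $X$ and the cup of $Y$ form one loop, which cancels the factor $\tau$ on the left, and no other loop is created.

It follows that the diagram of $P$ arises from that of $P^\circ$ by inserting a new cup between the top points $1$ and $2$ and a new cap between the bottom points $x+1$ and $x+2$, and lowering the labels to their left by $2$. The result is $E_r$ if and only if the diagram of $P^\circ$ is $E_{r-1}$ translated by $1$. The lemma follows by induction, applied to $P^\circ$ with all entries lowered by $1$.
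\end{proof}

From now on $\alpha,\beta,\gamma,\delta$ denote strictly decreasing sequences of non-negative integers of the same length $r$, and $|\alpha|$ is the sum of the entries of $\alpha$. Lattice paths have unit steps east and south, and \emph{non-intersecting} means vertex-disjoint. Let $\B(\beta,\alpha)$ be the set of non-intersecting families whose $i$-th path leads from $(0,\beta_i)$ to $(\alpha_i,\alpha_i)$. Such a family has $|\beta|-|\alpha|$ south steps, and by Gessel and Viennot \cite{GV} their number is $\det\big(\binom{\beta_i}{\alpha_j}\big)$. We write $(\alpha+x\,|\,\beta)$ for the partition with arm lengths $\alpha_i+x$ and leg lengths $\beta_i$.

\begin{thm}
\label{thm: Schur}
The tilings $T\in\T_{n,x}$ with $\rho(T)=r$ are in bijection with the tuples $(\alpha,\beta,F,U)$, where $F\in\B(\beta,\alpha)$ and $U$ is a semistandard tableau of shape $(\alpha+x\,|\,\beta)$ with entries at most $n$. The number of loops of $T$ is the number of south steps of $F$. If $\w^T$ is the product of a factor $w_i$ for each active tile in row $i$, then
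\begin{align*}
\sum_{T\in\T_{n,x}}t^{\rho(T)}\tau^{\ell(T)}\w^T
&=\sum_{r\geq0}t^r\sum_{\alpha,\beta}\tau^{|\beta|-|\alpha|}\det_{1\leq i,j\leq r}\left(\binom{\beta_i}{\alpha_j}\right)s_{(\alpha+x|\beta)}(w_1,\ldots,w_n)\\
&=\det_{0\leq i,j\leq n-1}\left(\delta_{i,j}+t\sum_{a=0}^{i}\binom{i}{a}\tau^{i-a}s_{(a+x|j)}(w_1,\ldots,w_n)\right).
\end{align*}
\end{thm}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem: hooks}. Put $\alpha_i=i-1-P_{i,i}$ and let $\beta_i$ be the length of the $i$-th leg. Then $\alpha$ is strictly decreasing and $P$ has shape $(\alpha+x\,|\,\beta)$. For $j\geq i$ we have $P_{i,j}=j-1-\alpha_i$, and these entries satisfy \eqref{eq: tableau} for every strictly decreasing $\alpha$.

Write $P_{i+s,i}=i-1-g_i(s)$ for $0\leq s\leq\beta_i$. Then $g_i$ decreases from $\alpha_i$ to $0$ in steps of $0$ or $1$. The remaining conditions in \eqref{eq: tableau} are $g_{i+1}(s)\leq g_i(s+1)$ and $g_{i+1}(s)<g_i(s)$ for $0\leq s\leq\beta_{i+1}$, and the second implies the first. The points $(g_i(s),g_i(s)+s)$, read backwards, form a lattice path from $(0,\beta_i)$ to $(\alpha_i,\alpha_i)$ whose south steps are the steps $0$ of column $i$. The second condition says exactly that these paths are non-intersecting.

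Together with Lemma~\ref{lem: words} and Theorem~\ref{thm: insertion}, this gives the bijection and the first equality. For the second, expand the determinant into principal minors and apply the Cauchy--Binet formula and Giambelli's identity. The terms with $\beta_1\geq n$ vanish in $n$ variables.
\end{proof}

For $x=0$ the right hand side belongs to a family of symmetric polynomials of Aigner and Fischer \cite{AF}, see also \cite{HS}. In that family the additional parameter lengthens the legs instead of the arms. They showed algebraically that one of its members is a generating function of ASMs, and that its specialisations enumerate CSSPPs.

\section{Connections to column strict shifted plane partitions}
\label{sec: CSSPP}

\subsection{Two families of lattice paths}

Let $\C(\alpha,\gamma)$ be the set of non-intersecting families of paths from $(0,\alpha_i)$ to $(\gamma_i,-x)$, and let $\D(\delta,\gamma)$ be the set of those from $(\delta_i,\delta_i)$ to $(\gamma_i,-x)$. A path of the first kind meets the main diagonal in exactly one point. Cutting there gives
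\begin{equation}
\label{eq: cut}
\C(\alpha,\gamma)\cong\bigsqcup_\delta\B(\alpha,\delta)\times\D(\delta,\gamma).
\end{equation}

The CSSPPs of class $x$ with row lengths $\gamma_i+1$ correspond to $\C(\gamma,\gamma)$, as in \cite[Section 5.1]{Aig}. The $s$-th east step of the $i$-th path has height $\pi_{i,i+s}-x-1$, and the part $\pi_{i,i+s}$ is special exactly if this step comes after the diagonal. The $i$-th path has $\gamma_i-\delta_i$ such steps, and it has equally many south steps before the diagonal. We match these two sets of steps in their natural order. For a finite set $X$, let $\B^X(\gamma,\delta)$ be the set of families in $\B(\gamma,\delta)$ whose south steps are coloured by elements of $X$. We obtain
\begin{equation}
\label{eq: CSSPP paths}
\{\pi\in\PP_{n,x}\text{ with $X$-coloured special parts}\}\cong\bigsqcup_{\gamma_1<n}\ \bigsqcup_{\delta}\B^X(\gamma,\delta)\times\D(\delta,\gamma).
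\end{equation}

Next we split a semistandard tableau along its diagonal, as in Stembridge's proof of Giambelli's identity \cite{Ste}.

\begin{lem}
\label{lem: split}
The semistandard tableaux $U$ of shape $(\alpha+x\,|\,\beta)$ with entries at most $n$ are in bijection with $\bigsqcup_{\gamma_1<n}\B(\gamma,\beta)\times\C(\alpha,\gamma)$.
\end{lem}

\begin{proof}
Put $\gamma_i=n-U_{i,i}$. Encode the $i$-th leg by the path from $(0,\gamma_i)$ to $(\beta_i,\beta_i)$ whose $s$-th step goes east if and only if $U_{i,i}+s$ occurs in this leg. After the step belonging to the value $v$, its abscissa is the number $a_i(v)$ of entries $\leq v$ in the leg, and its ordinate is $a_i(v)+n-v$. So the paths are non-intersecting if and only if $a_i(v)>a_{i+1}(v)$ for all $i$ and all $v\geq U_{i+1,i+1}$. This is equivalent to $U_{j,i}\leq U_{j,i+1}$ for all $j>i$.

Encode the $i$-th arm by the path from $(0,\alpha_i)$ to $(\gamma_i,-x)$ whose $s$-th south step, counted from the end, has abscissa $n-U_{i,i+s}$. These paths are non-intersecting if and only if $U_{i,j}<U_{i+1,j}$ for all $j>i$. Together these are all the inequalities between different hooks.
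\end{proof}

\subsection{Merging colours and the proofs of the main results}

The next lemma is a bijective form of the identity $L(a)L(b)=L(a+b)$ for the matrices $L(a)=\big(\binom ij a^{i-j}\big)$. Corteel and Kim \cite{CK} proved a closely related statement on lecture hall tableaux by jeu de taquin. We give a short proof that uses the Yang--Baxter relation of Fomin and Kirillov \cite{FKi}.

\begin{lem}
\label{lem: merge}
Let $X$ and $Y$ be disjoint finite sets. There is an explicit bijection
\[
\bigsqcup_\beta\B^X(\gamma,\beta)\times\B^Y(\beta,\alpha)\longrightarrow\B^{X\cup Y}(\gamma,\alpha)
\]
that preserves the number of steps of each colour.
\end{lem}

\begin{proof}
Let $n>\gamma_1$ and $Z=X\cup Y$. Place particles on the levels $\gamma_1,\ldots,\gamma_r$. The \emph{gate} $\sigma_p^X$ allows a particle on level $p$ to move to level $p-1$ if that level is empty, and such a move receives a colour from $X$. A \emph{history} of a word in the gates is a choice of coloured moves made while reading the word from left to right. Put
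\[
\Omega_s^X:=\prod_{c=0}^{n-1}\left(\sigma^X_{s+n+c}\,\sigma^X_{s+n+c-1}\cdots\sigma^X_{s+c+1}\right),
\]
with the factors ordered by increasing $c$. In $\Omega_0^X$, read a move at the gate $\sigma_p$ of the factor $c$ as the south step from $(c,p)$ to $(c,p-1)$. Within each factor higher particles move before lower ones, and a particle on level $c$ can no longer move from the factor $c$ on. So the histories of $\Omega_0^X$ that lead from $\gamma$ to $\beta$ are the elements of $\B^X(\gamma,\beta)$. No particle ever reaches the gates of $\Omega_n$. We therefore need a bijection between the histories of the words
\begin{equation}
\label{eq: two words}
\Omega_0^X\,\Omega_n^{Z}\,\Omega_0^Y\qquad\text{and}\qquad\Omega_n^Y\,\Omega_0^{Z}\,\Omega_n^X
\end{equation}
that preserves the final position and the number of moves of each colour.

View $\sigma_p$ as the transposition of $p-1$ and $p$. Then both words are reduced words of the permutation that reverses the order of three blocks of $n$ wires. In both, a crossing of the first two blocks carries $X$, a crossing of the last two carries $Y$, and a crossing of the outer two carries $Z$. Two reduced words of a permutation are connected by commutations and braid moves. We fix such a sequence, for instance by sliding the wires of the third block one after another across the crossings of the first two.

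Commutations act on histories in the obvious way. A braid move involves three wires that cross pairwise. There is one from each block, and they arrive in their original order. So the move has the form
\[
\sigma_p^X\,\sigma_{p+1}^{Z}\,\sigma_p^Y\quad\longleftrightarrow\quad\sigma_{p+1}^Y\,\sigma_p^{Z}\,\sigma_{p+1}^X .
\]
On neither side can a history use both outer gates. The possible moves and their colours are therefore as follows.
\[
\begin{array}{c|ccccc}
\text{moves}&\text{none}&p&p+1&p\text{, then }p+1&p+1\text{, then }p\\\hline
\text{left}&&X\cup Y&Z&X\times Z&Z\times Y\\
\text{right}&&Z&Y\cup X&Z\times X&Y\times Z
\end{array}
\]
We keep the sequence of moves, and exchange the two colours if there are two moves. This is a bijection, and composing these local bijections proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bijection}]
Theorem~\ref{thm: Schur}, Lemma~\ref{lem: split} and \eqref{eq: cut} give a bijection
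\[
\T_{n,x}\cong\bigsqcup_{\gamma_1<n}\ \bigsqcup_{\beta,\alpha,\delta}\B(\gamma,\beta)\times\B(\beta,\alpha)\times\B(\alpha,\delta)\times\D(\delta,\gamma).
\]
Here $\rho(T)$ is the common length of the four sequences, and $\ell(T)$ is the number of south steps in the second factor. Give the south steps of the first three factors the colours $1$, $2$ and $3$ respectively. Two applications of Lemma~\ref{lem: merge} turn these factors into an element of $\B^{\{1,2,3\}}(\gamma,\delta)$, and \eqref{eq: CSSPP paths} completes the bijection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: ASM}]
Apply Lemma~\ref{lem: orientation} and then Theorem~\ref{thm: bijection} with $x=0$. List the loops in the reading order of their topmost leftmost arcs, and the parts of colour $2$ in their reading order. Label the $s$-th such part $2^+$ if the $s$-th loop runs anticlockwise, and $2^-$ otherwise.
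\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Lemmas 5.1 and 5.2 of \cite{Aig}, whose proofs do not involve ASMs, state that for $Q=q^{-1}+2+q$
\begin{equation}
\label{eq: M}
\begin{split}
M_n(x,t,Q):=\sum_{\pi\in\PP_{n,x}}t^{\rho(\pi)}Q^{\mu(\pi)}
&=\det_{0\leq i,j\leq n-1}\left(\delta_{i,j}+t\sum_{l\geq0}\binom il\binom{j+x}{l+x}Q^{j-l}\right)\\
&=\det_{0\leq i,j\leq n-1}\left(\binom{x+i+j}{j}\left(1+t(-q)^{j-i}\right)\right).
\end{split}
\end{equation}
By Theorem~\ref{thm: bijection} we have $\sum_{T\in\T_{n,x}}t^{\rho(T)}\tau^{\ell(T)}=M_n(x,t,\tau+2)$. Now set $\tau=q^{-1}+q$ and $t=-(-q)^k$.
\end{proof}

\section{Positivity and the factorisation of $d_{n,k}(x,q)$}
\label{sec: determinant}

Theorem~\ref{thm: main} contains the factor $(1+q)^n$, and its weights are positive only for some values of $k$ and $q$. We now show that $d_{n,k}(x,q)$ itself has a positive expansion in $Q=q^{-1}+2+q$ and $[k]:=\frac{1-(-q)^k}{1+q}$.

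We use the Temperley--Lieb immanants of Rhoades and Skandera \cite[Sections 3 and 4]{RS}. These are polynomials $\Imm_\theta(N)$ in the entries of an $n\times n$ matrix $N$, indexed by the diagrams $\theta$ on $n$ top and $n$ bottom points, with the following two properties.
\begin{itemize}
\item If $N$ is the path matrix of a planar network, then $\Imm_\theta(N)$ is a polynomial in the edge weights with non-negative coefficients.
\item Let $I$ and $J$ be index sets of equal size with complements $\bar I$ and $\bar J$. Then $\det N_{I,J}\det N_{\bar I,\bar J}$ is the sum of $\Imm_\theta(N)$ over those $\theta$ in which each cup has exactly one end in $I$, each cap has exactly one end in $J$, and each other strand joins $I$ to $J$ or $\bar I$ to $\bar J$.
\end{itemize}

\begin{thm}
\label{thm: positivity}
For integers $n\geq1$ and $x\geq0$ there are polynomials $G_0,\ldots,G_{\lfloor n/2\rfloor}$ with non-negative integer coefficients such that, for all $k\in\Z$,
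\[
d_{n,k}(x,q)=\sum_{j=0}^{\lfloor n/2\rfloor}G_j(Q)\,(-q)^{j(k-1)}\,[k]^{n-2j}.
\]
In particular $d_{n,1}(x,q)$ is a polynomial in $Q$ with non-negative integer coefficients.
\end{thm}

\begin{proof}
Consider the $n\times n$ matrices $L(g)=\big(\binom ijg^{i-j}\big)$ and $V(g)=\big(\binom{j+x}{i+x}g^{j-i}\big)$. They have determinant $1$ and satisfy $L(g)L(h)=L(g+h)$ and $V(g)V(h)=V(g+h)$. Both are path matrices of planar networks with edge weights $1$ and $g$. For $L(g)$ this is the network of $\Omega_0$ in the proof of Lemma~\ref{lem: merge}. For $V(g)$ we take the mirror image of that network for size $n+x$ and delete the levels below $x$.

Put $N=L(g/2)V(g/2)$, and let $S$ be the diagonal matrix with entries $(-1)^i$, so that $SNS=L(-g/2)V(-g/2)$. By \eqref{eq: M} and a conjugation by a diagonal matrix,
\[
M_n(x,t,g^2)=\det\left(\mathrm{Id}+tL(g)V(g)\right)=\det(SNS+tN)=\sum_{|I|=|J|}t^{|I|}\det N_{I,J}\det N_{\bar I,\bar J}.
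\]
In the last step the signs of the Laplace expansion cancel those coming from $S$. If $\theta$ has $j$ cups, then the sum of $t^{|I|}$ over the pairs $(I,J)$ to which it contributes is $(2t)^j2^j(1+t)^{n-2j}$. Hence
\[
M_n(x,t,Q)=\sum_j\Gamma_j\,t^j(1+t)^{n-2j},
\]
where each $\Gamma_j$ is a polynomial in $g$ with non-negative coefficients. Since $M_n\in\Z[t,Q]$ and $t^j(1+t)^{n-2j}$ has lowest term $t^j$, we have $\Gamma_j\in\Z[Q]$.

Setting $t=q$ gives $d_{n,1}(x,q)=\sum_jQ^{-j}\Gamma_j(Q)$. The left hand side has no pole at $q=-1$, that is, at $Q=0$, and there is no cancellation on the right. So $G_j:=Q^{-j}\Gamma_j$ is a polynomial. Finally set $t=-(-q)^k$ and use $1+t=(1+q)[k]$ and $(1+q)^2=qQ$.
\end{proof}

For $x=0$ and $k=1$ the sum counts ASMs by their number of $-1$'s. For $x>0$ we do not know a family of matrices that it counts in the same way, without decorations.

Now let $x$ be an indeterminate, and put $\sfac(r):=\prod_{i=0}^{r-1}i!$. Aigner \cite[Theorem 3.5]{Aig} proved that
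\[
d_{n,k}(x,q)=q^{c(n,k)}\,\frac{\sfac(\lfloor n/2\rfloor)\sfac(\lceil n/2\rceil)}{\sfac(n)}\prod_{i=0}^{\lfloor(n-|k|-1)/2\rfloor}(x+|k|+2i+1)\cdot f_{n,k}(x,q)
\]
for an integer $c(n,k)$ and a polynomial $f_{n,k}\in\mathbb{Q}[x,q]$, which vanishes if $k=0$ and $n$ is odd. He observed the following two properties experimentally and left them open.

\begin{prop}
The polynomial $f_{n,k}(x,q)$ has integer coefficients. Unless $k=0$ and $n$ is odd, its leading coefficient is $\pm1$ when the monomials $x^aq^b$ are ordered lexicographically by $(a,b)$.
\end{prop}

\begin{proof}
Put $t=-(-q)^k$ and $h_j(z)=(z+1)\cdots(z+j)$. Then $\sfac(n)(1+q)^nd_{n,k}(x,q)$ is the determinant of the sum of the matrices $H=\big(h_j(x+i)\big)$ and $\big(t(-q)^{j-i}h_j(x+i)\big)$. By Laplace expansion it is a $\Z[q,q^{-1}]$-linear combination of products of two complementary minors of $H$. A minor with rows $i_1<\cdots<i_r$ is divisible in $\Z[x]$ by $\prod_{a<b}(i_b-i_a)$, and hence by $\sfac(r)$. Moreover $\sfac(r)\sfac(n-r)$ is a multiple of $\sfac(\lfloor n/2\rfloor)\sfac(\lceil n/2\rceil)$. The factors $1+q$ and $x+|k|+2i+1$ are primitive, so Gauss's lemma gives $f_{n,k}\in\Z[x,q]$.

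By \eqref{eq: M} and the Cauchy--Binet formula, the coefficient of $t^r$ in $M_n(x,t,Q)$ is
\[
\sum_{\gamma,\delta}Q^{|\gamma|-|\delta|}\det\left(\binom{\gamma_i}{\delta_j}\right)^2\prod_{i=1}^r\binom{\gamma_i+x}{\gamma_i}\binom{\delta_i+x}{\delta_i}^{-1},
\]
where the entries of $\gamma$ and $\delta$ are less than $n$. A non-zero summand has degree $|\gamma|-|\delta|\leq r(n-r)$ in $x$. Equality holds only for $\gamma=(n-1,\ldots,n-r)$ and $\delta=(r-1,\ldots,0)$, and then the determinant is $1$. So the leading term in $x$ is $(Qx)^{r(n-r)}\sfac(r)\sfac(n-r)/\sfac(n)$, and the degree is largest for $r=\lfloor n/2\rfloor$ and $r=\lceil n/2\rceil$.

Up to a power of $q$, the leading coefficient of $f_{n,k}$ in $x$ is therefore $t^mQ^{m^2}(1+q)^{-n}$ if $n=2m$, and $t^m(1+t)Q^{m(m+1)}(1+q)^{-n}$ if $n=2m+1$. In both cases the highest power of $q$ has coefficient $\pm1$, provided that $k\neq0$ in the second.
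\end{proof}

\begin{thebibliography}{99}

\bibitem{Aig} F.~Aigner. A new determinant for the $Q$-enumeration of alternating sign matrices. \emph{J. Combin. Theory Ser. A}, 180:105412, 2021. arXiv:1810.08022.

\bibitem{AF} F.~Aigner and I.~Fischer. Alternating sign matrices and totally symmetric plane partitions. \emph{Algebr. Comb.}, 7(5):1319--1345, 2024.

\bibitem{BKW} R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu. Equivalence of the Potts model or Whitney polynomial with an ice-type model. \emph{J. Phys. A}, 9:397--406, 1976.

\bibitem{BDZ} R.~E. Behrend, P.~Di~Francesco, and P.~Zinn-Justin. On the weighted enumeration of alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A}, 119:331--363, 2012.

\bibitem{BPS} S.~Belliard, R.~A. Pimenta, and N.~A. Slavnov. Modified rational six vertex model on the rectangular lattice. arXiv:2310.05850, 2023.

\bibitem{CK} S.~Corteel and J.~S. Kim. Enumeration of bounded lecture hall tableaux. arXiv:1904.10602, 2019.

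\bibitem{EG} P.~Edelman and C.~Greene. Balanced tableaux. \emph{Adv. Math.}, 63:42--99, 1987.

\bibitem{Fis07} I.~Fischer. A new proof of the refined alternating sign matrix theorem. \emph{J. Combin. Theory Ser. A}, 114:253--264, 2007.

\bibitem{Fis18} I.~Fischer. Constant term formulas for refined enumerations of Gog and Magog trapezoids. \emph{J. Combin. Theory Ser. A}, 158, 2018.

\bibitem{Fis19} I.~Fischer. A constant term approach to enumerating alternating sign trapezoids. \emph{Adv. Math.}, 356, 2019.

\bibitem{FK} I.~Fischer and M.~Konvalinka. The mysterious story of square ice, piles of cubes, and bijections. \emph{Proc. Natl. Acad. Sci. USA}, 117, 2020.

\bibitem{FSA} I.~Fischer and F.~Schreier-Aigner. The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics. \emph{Adv. Math.}, 413, 2023.

\bibitem{FW} O.~Foda and M.~Wheeler. Partial domain wall partition functions. \emph{J. High Energy Phys.}, 2012(7):186, 2012.

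\bibitem{FG} S.~Fomin and C.~Greene. Noncommutative Schur functions and their applications. \emph{Discrete Math.}, 193:179--200, 1998.

\bibitem{FKi} S.~Fomin and A.~N. Kirillov. The Yang--Baxter equation, symmetric functions, and Schubert polynomials. \emph{Discrete Math.}, 153:123--143, 1996.

\bibitem{GV} I.~Gessel and G.~Viennot. Binomial determinants, paths, and hook length formulae. \emph{Adv. Math.}, 58:300--321, 1985.

\bibitem{HY} G.-N. Han and L.~Yang. Yet another doubly refined enumeration of alternating sign matrices. arXiv:2601.10870, 2026.

\bibitem{Hon} H.~H\"ongesberg. A fourfold refined enumeration of alternating sign trapezoids. \emph{Electron. J. Combin.}, 29, 2022.

\bibitem{HS} J.~H\"ormayer and F.~Schreier-Aigner. Determinantal formulae for a symmetric generating function of totally symmetric plane partitions. arXiv:2605.04626, 2026.

\bibitem{Kup} G.~Kuperberg. Another proof of the alternating-sign matrix conjecture. \emph{Internat. Math. Res. Notices}, 1996(3):139--150, 1996.

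\bibitem{RS} B.~Rhoades and M.~Skandera. Temperley--Lieb immanants. \emph{Ann. Comb.}, 9:451--494, 2005.

\bibitem{RR} D.~P. Robbins and H.~Rumsey, Jr. Determinants and alternating sign matrices. \emph{Adv. Math.}, 62:169--184, 1986.

\bibitem{Sch} M.~J. Schlosser. A local bijection between alternating sign matrices and descending plane partitions and a Striker--Fulmek-type $q$-statistic. arXiv:2606.13653, 2026.

\bibitem{Ste} J.~R. Stembridge. Nonintersecting paths, Pfaffians, and plane partitions. \emph{Adv. Math.}, 83:96--131, 1990.

\bibitem{Zei} D.~Zeilberger. Proof of the alternating sign matrix conjecture. \emph{Electron. J. Combin.}, 3(2):R13, 1996.

\end{thebibliography}

\end{document}
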